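\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ess}{{\rm ess}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{index}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
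\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Oseledets' theorem inside the essential spectrum]{The multiplicative ergodic theorem inside the essential spectrum for Hilbert--Schmidt perturbations of normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Oseledets' multiplicative ergodic theorem below the index of compactness. Let $U_n$ be an ergodic product of $n$ operators of the form $N+zK(\omega)$ in a Hilbert space $\cH$, where $N$ is an arbitrary bounded normal operator and $K(\omega)$ is Hilbert--Schmidt with square integrable norm. We prove that for all $z\in\bbC$ outside a set of logarithmic capacity zero, almost surely,
\begin{equation*}
\lim_{n\to\infty}\big\|(U_n^*U_n)^{1/(2n)}-\Lambda\big\|_{\cB_2(\cH)}=0
\end{equation*}
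for an operator $\Lambda\geq 0$ with the same essential spectrum as $|N|$. Every vector has a Lyapunov exponent, and the spectral subspaces of $\Lambda$ form the Oseledets filtration. Exceptional values of $z$ can occur, even for independent rank-one perturbations, but they are absent under natural assumptions on the noise.

For trace class perturbations, Krein's spectral shift function of the pair $\big((U_n^*U_n)^{1/(2n)},|N|\big)$ converges to a nonrandom limit, which counts Lyapunov exponents in the gaps of the essential spectrum. An application to the heat equation on $\bbR^d$ with a time-dependent random potential is included.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

We start with the setting and the results. Their relation to earlier work is discussed afterwards.

Let $\theta$ be an ergodic transformation of a probability space $(\Omega,\bbP)$, let $T(\omega)$, $\omega\in\Omega$, be bounded operators in a separable Hilbert space $\cH$, and put
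\begin{equation}\label{1.1}
U_n(\omega)=T(\theta^{n-1}\omega)\cdots T(\theta\omega)T(\omega),\quad
\Lambda_n(\omega)=|U_n(\omega)|^{1/n},\quad n\in\bbN.
\end{equation}
If $\dim(\cH)<\infty$ and $\ln_+\|T\|$ is integrable, Oseledets' theorem states that almost surely $\Lambda_n$ has a limit $\Lambda$, and that $\Lambda$ determines the growth rate of every vector,
\begin{equation}\label{1.2}
\lim_{n\to\infty}\|U_nf\|^{1/n}=\min\{r\geq 0\,|\,f\in\ran(E_\Lambda([0,r]))\},\quad f\in\cH.
\end{equation}
In infinite dimensions the classical theory describes the growth rates that exceed the essential rate $\lim_{n\to\infty}\|U_n\|_{\ess}^{1/n}$, whose logarithm is called the index of compactness. All other vectors are collected in one residual subspace, for which the theory supplies only an upper bound. The problem we address is whether the multiplicative ergodic theorem continues to hold in that subspace, where one expects a continuum of exponents.

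We treat cocycles of the form
\begin{equation}\label{1.3}
T(\omega)=N+zK(\omega),\quad N^*N=NN^*,\quad
\bbE\|K\|^2_{\cB_2(\cH)}<\infty,\quad z\in\bbC,
\end{equation}
and the slightly larger class in Hypothesis \ref{h2.1}. Nothing is assumed about the spectrum of $N$, and $T(\omega)$ need not be invertible. The time-one maps of parabolic equations on $\bbR^d$ with localized time-dependent potentials belong to this class.

Our first result is that for all $z$ outside a polar set, almost surely,
\begin{equation}\label{1.4}
\lim_{n\to\infty}\|\Lambda_n-\Lambda\|_{\cB_2(\cH)}=0,\quad
\Lambda-|N|\in\cB_2(\cH),
\end{equation}
and \eqref{1.2} holds for every $f\in\cH$. The exceptional set cannot be dispensed with. In Example \ref{e7.2} the operator $N$ has spectrum $\{1,2\}$, the perturbations are independent and of rank one, $T(\omega)$ is invertible, and yet for $z=1$ the sequence $\Lambda_n$ does not even converge weakly. On the other hand, there are no exceptional values if the law of the perturbation is invariant under multiplication by phases, or if it has bounded rank and carries independent amplitudes with a bounded density.

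Inside the essential spectrum one cannot count exponents. Our second result provides a substitute. If in addition $\bbE\|K\|_{\cB_1(\cH)}<\infty$, then for nonexceptional $z$ there is a nonrandom distribution $\xi_L$ on $(0,\infty)$ such that almost surely
\begin{equation}\label{1.5}
\lim_{n\to\infty}\tr\big(\varphi(\Lambda_n)-\varphi(|N|)\big)=\langle\xi_L,\varphi'\rangle
\end{equation}
for all smooth $\varphi$ with $\varphi'\in C_0^\infty((0,\infty))$. In the gaps of $\sigma_{\ess}(|N|)$ it is given by the index of a pair of spectral projections,
\begin{equation}\label{1.6}
\xi_L(r)=\ind\big(E_\Lambda((r,\infty)),E_{|N|}((r,\infty))\big).
\end{equation}

We now turn to the literature. The finite-dimensional theorem is due to Oseledets \cite{Os68}; the proof by exterior powers goes back to Raghunathan \cite{Ra79}. Ruelle \cite{Ru82} extended it to Hilbert spaces, in particular to compact operators and to compact perturbations of unitary operators. Ma\~n\'e \cite{Ma83}, Thieullen \cite{Th87}, Lian and Lu \cite{LL10}, Gonz\'alez-Tokman and Quas \cite{GQ15}, and Blumenthal \cite{Bl16} treated compact and quasi-compact cocycles in Banach spaces. None of these results resolves a nontrivial essential spectrum; see \cite[Sect.\ 1.2]{BHL21} and, for a recent account, \cite{Za26}. Some structure is necessary, since the theorem fails for general bounded operators \cite[Example 8.4]{HS09}, \cite{Sc91}. For general invertible cocycles, Gou\"ezel and Karlsson \cite{GK20} obtained a weak substitute, which concerns a single linear functional of $\ln|U_n|$.

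The closest earlier results are those of Karlsson and Margulis \cite{KM99} and of Bowen, Hayes, and Lin \cite{BHL21}. Developing the geometric approach of Kaimanovich \cite{Ka89}, the former proved \eqref{1.4} for invertible cocycles of the form identity plus Hilbert--Schmidt, under a first moment condition and without exceptional parameters. The latter extended this to semifinite von Neumann algebras. There the Lyapunov spectrum may be continuous, but operator norm convergence and \eqref{1.2} can fail. Both proofs require $\ln|T|$ to be square integrable with respect to a trace. For the usual trace this forces $\sigma_{\ess}(|T|)=\{1\}$, whereas in \eqref{1.3} the essential spectrum of $|T|$ can be any nonempty compact subset of $[0,\infty)$. To our knowledge, no multiplicative ergodic theorem for the whole space was previously available for \eqref{1.3} once this set has more than one point. For powers of a single operator, convergence of $|T^n|^{1/n}$ has been studied in finite von Neumann algebras \cite{HS09} and for matrices, compact, spectral, and Riesz operators \cite{BB24}, \cite{Na23}, \cite{NS24}, \cite{NS26}.

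In our setting the drift used in \cite{KM99} is infinite. We replace it by a regularization of
\begin{equation}\label{1.7}
\sum_{i=0}^{n-1}\tr\big(|T(\theta^i\omega)|^2\big)-n\tr\big(\Lambda_n(\omega)^2\big).
\end{equation}
For powers of a matrix, \eqref{1.7} divided by $n$ tends to the square of Henrici's departure from normality \cite{He62}. The quantity \eqref{1.7} is superadditive, and a dimension-free matrix inequality shows that its deviation from additivity controls both $\Lambda_k-\Lambda_n$ and the growth of slow vectors. We combine this with the good times of Karlsson and Margulis, in the refined form of \cite{GK20}. That \eqref{1.7} grows at most linearly follows from subharmonicity in $z$. This device is familiar for Lyapunov exponents \cite{CS83}, \cite{He83}, and polar exceptional sets arise in the same way in the theory of resonances \cite{Ch05}.

Section \ref{s2} states the results and reduces the main theorem to two propositions. Section \ref{s3} contains the matrix inequality, and Section \ref{s4} the regularization of \eqref{1.7}. The exceptional set is studied in Section \ref{s5}, and \eqref{1.5}, \eqref{1.6} are proved in Section \ref{s6}. Section \ref{s7} treats the heat equation and the counterexample. Appendix \ref{sA} collects the facts we use from ergodic theory and potential theory.

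We use the following notation. The bounded, trace class, and Hilbert--Schmidt operators in $\cH$ are denoted by $\cB(\cH)$, $\cB_1(\cH)$, and $\cB_2(\cH)$. Their norms are abbreviated by $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$, with $\|X\|_2=\infty$ if $X\notin\cB_2(\cH)$. We write $|X|=(X^*X)^{1/2}$, and $s_1(X)\geq s_2(X)\geq\cdots$ for the singular values of a matrix $X$. The spectral measure of a self-adjoint operator $X$ is $E_X(\cdot)$. For orthogonal projections $P,Q$ with compact difference,
\[
\ind(P,Q)=\dim(\ran(P)\cap\ker(Q))-\dim(\ker(P)\cap\ran(Q)).
\]
Finally, $\ln_\pm x=\max\{\pm\ln x,0\}$, and a Borel set in $\bbC$ is called polar if all its compact subsets have logarithmic capacity zero. Such a set has Hausdorff dimension zero.

\section{Principal Results}\label{s2}

The following assumptions are in force in Sections \ref{s2} and \ref{s4}--\ref{s6}.

\begin{hypothesis}\label{h2.1}
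Let $\cH$ be a complex, separable Hilbert space, and let $\theta$ be an ergodic measure preserving map of a standard probability space $(\Omega,\bbP)$.\\
$(i)$ Let $0\leq M\in\cB(\cH)$, and let $N(\omega)$, $\omega\in\Omega$, be a strongly measurable family of normal operators with $|N(\omega)|=M$.\\
$(ii)$ Let $K\colon\Omega\times\bbC\to\cB_2(\cH)$ be measurable in $\omega$ and entire in $z$, with $K(\omega,0)=0$.\\
$(iii)$ For every $R>0$, suppose that $G_R(\omega)=\sup_{|z|\leq R}\|K(\omega,z)\|_2^2$ is integrable.
\end{hypothesis}

We put $T(\omega,z)=N(\omega)+K(\omega,z)$ and define $U_n$ and $\Lambda_n$ by \eqref{1.1}. The arguments $\omega$ and $z$ are often suppressed.

\begin{theorem}\label{t2.2}
Assume Hypothesis \ref{h2.1}. There is a polar Borel set $\cE\subset\bbC$ such that for each $z\in\bbC\backslash\cE$ the following assertions hold for a.e.\ $\omega\in\Omega$.\\
$(i)$ There is an operator $\Lambda(\omega)\geq 0$ with $\Lambda(\omega)-M\in\cB_2(\cH)$ and
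\begin{equation}\label{2.1}
\lim_{n\to\infty}\|\Lambda_n(\omega)-\Lambda(\omega)\|_2=0.
\end{equation}
In particular, $\sigma_{\ess}(\Lambda(\omega))=\sigma_{\ess}(M)$. Moreover, $\bbE\|\Lambda_n-\Lambda\|_2^2\to 0$.\\
$(ii)$ Let $\cV_r(\omega)=\ran(E_{\Lambda(\omega)}([0,r]))$, $r\geq0$. Then for every $f\in\cH$,
\begin{equation}\label{2.2}
\lim_{n\to\infty}\|U_n(\omega)f\|^{1/n}=\min\{r\geq0\,|\,f\in\cV_r(\omega)\},
\end{equation}
and for every $r\geq0$,
\begin{equation}\label{2.3}
\limsup_{n\to\infty}\big\|U_n(\omega)|_{\cV_r(\omega)}\big\|^{1/n}\leq r.
\end{equation}
$(iii)$ The filtration is equivariant: $f\in\cV_r(\omega)$ if and only if $T(\omega)f\in\cV_r(\theta\omega)$.\\
$(iv)$ The growth rates \eqref{2.2} of nonzero vectors form a dense subset of $\sigma(\Lambda(\omega))$, which contains $(a,b]$ whenever $[a,b]\subseteq\sigma_{\ess}(M)$. The set $\sigma(\Lambda(\omega))\backslash\{0\}$ is nonrandom.
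\end{theorem}

From now on $\cE$ denotes the particular set defined in Proposition \ref{p2.6} below. It is empty in two common situations.

\begin{theorem}\label{t2.3}
Assume Hypothesis \ref{h2.1} with $K(\omega,z)=zK(\omega)$. Then $\cE=\emptyset$ under either of the following conditions.\\
$(i)$ The law of the sequence $\{(N\circ\theta^i,\zeta K\circ\theta^i)\}_{i\geq0}$ is the same for all $\zeta\in\bbC$ with $|\zeta|=1$.\\
$(ii)$ One has $K=wL$, where $\rank(L(\omega))\leq\nu$ for some $\nu\in\bbN$, and where the variables $w\circ\theta^i$, $i\geq0$, are real, square integrable, have a bounded density, and are independent of each other and of $\{(N\circ\theta^i,L\circ\theta^i)\}_{i\geq0}$.
\end{theorem}

Next, suppose that $K(\omega,z)\in\cB_1(\cH)$. Then $U_n^*U_n-M^{2n}\in\cB_1(\cH)$. With $\xi(\,\cdot\,;X,Y)\in L^1(\bbR)$ denoting Krein's spectral shift function, we define the spectral shift function of the pair $(\Lambda_n,M)$ and its logarithmic primitive by
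\begin{equation}\label{2.4}
\xi_n(s;\omega)=\xi\big(s^{2n};U_n^*U_n,M^{2n}\big),\quad
\Gamma_n(r;\omega)=\int_r^\infty\xi_n(s;\omega)\,\frac{ds}{s},\quad r,s>0.
\end{equation}

\begin{theorem}\label{t2.4}
Assume Hypothesis \ref{h2.1}, let $z\in\bbC\backslash\cE$, and suppose that $\bbE\|K(\,\cdot\,,z)\|_1<\infty$. Then there is a nonrandom function $\Gamma\in L^1_{\rm loc}((0,\infty))$ such that, with $\xi_L=-r\Gamma'$ in the sense of distributions, the following assertions hold for a.e.\ $\omega$.\\
$(i)$ $\Gamma_n(\,\cdot\,;\omega)\to\Gamma$ in $L^1_{\rm loc}((0,\infty))$. Consequently, if $\varphi'\in C_0^\infty((0,\infty))$, then
\begin{equation}\label{2.5}
\lim_{n\to\infty}\tr\big(\varphi(\Lambda_n(\omega))-\varphi(M)\big)=\langle\xi_L,\varphi'\rangle.
\end{equation}
$(ii)$ On $(0,\infty)\backslash\sigma_{\ess}(M)$, the distribution $\xi_L$ is the integer-valued function
\begin{equation}\label{2.6}
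\xi_L(r)=\ind\big(E_{\Lambda(\omega)}((r,\infty)),E_M((r,\infty))\big).
\end{equation}
In particular, the multiplicities of the eigenvalues of $\Lambda(\omega)$ in this set are nonrandom.
\end{theorem}

We call $\xi_L$ the Lyapunov spectral shift function. It is not defined as the spectral shift function of $(\Lambda,M)$, since $\Lambda-M$ is only known to be Hilbert--Schmidt.

Theorem \ref{t2.2} rests on two propositions, proved in Sections \ref{s4} and \ref{s5}. For $\rho>0$, let $\mathfrak X_\rho$ be the set of continuous functions $\chi\colon[0,\infty)\to[0,1]$ that vanish on $[\rho,\infty)$.

\begin{proposition}\label{p2.5}
Assume Hypothesis \ref{h2.1}. There are measurable functions $a_n\colon\Omega\times\bbC\to[0,\infty]$, $n\in\bbN$, with $a_1=0$, such that for all $\omega$, $z$, and $1\leq k<n$,
\begin{align}
a_n(\omega)&\geq a_k(\omega)+a_{n-k}(\theta^k\omega)+k\|\Lambda_k(\omega)-\Lambda_n(\omega)\|_2^2,\label{2.7}\\
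a_n(\omega)&\geq a_k(\omega)+a_{n-k}(\theta^k\omega)
+2\eta^2\ln_+\frac{\|U_k(\omega)\chi(\Lambda_n(\omega))\|}{(\rho+\eta)^k},\label{2.8}
\end{align}
whenever $\rho,\eta>0$ and $\chi\in\mathfrak X_\rho$.
\end{proposition}

In particular, the sequence $\bbE a_n$ is nonnegative and superadditive, so that
\begin{equation}\label{2.9}
\alpha(z)=\sup_{n\in\bbN}n^{-1}\bbE a_n(\,\cdot\,,z)=\lim_{n\to\infty}n^{-1}\bbE a_n(\,\cdot\,,z)\in[0,\infty].
\end{equation}

\begin{proposition}\label{p2.6}
Assume Hypothesis \ref{h2.1}, and let $a_n$ be the functions constructed in \eqref{4.4}. Then the Borel set $\cE=\{z\in\bbC\,|\,\alpha(z)=\infty\}$ is polar.
\end{proposition}

Granting these propositions, we prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t2.2}]
Fix $z$ with $\alpha=\alpha(z)<\infty$. Then all $a_n$ are integrable. By Theorem \ref{tA.1}, for a.e.\ $\omega$ there are integers $n_i\to\infty$ and numbers $\e_k\to0$ such that
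\begin{equation}\label{2.10}
a_{n_i}(\omega)-a_{n_i-k}(\theta^k\omega)-a_k(\omega)\leq k\e_k,\quad 1\leq k<n_i.
\end{equation}

$(i)$ By \eqref{2.7} and \eqref{2.10}, $\|\Lambda_k-\Lambda_{n_i}\|_2^2\leq\e_k$ for $k<n_i$. Given $k,l\in\bbN$, we choose $n_i>\max\{k,l\}$ and obtain
\[
\|\Lambda_k-\Lambda_l\|_2\leq\e_k^{1/2}+\e_l^{1/2}.
\]
Hence $\Lambda_k-\Lambda_1$ is a Cauchy sequence in $\cB_2(\cH)$, which proves \eqref{2.1}. The Araki--Yamagami inequality \cite{AY81} gives $\|\Lambda_1-M\|_2=\||T|-|N|\|_2\leq2^{1/2}\|K\|_2$. Thus $\Lambda-M\in\cB_2(\cH)$, and Weyl's theorem identifies the essential spectrum.

Next, take expectations in \eqref{2.7} with $n=lk$ and sum over $l=2,\dots,l_0$. This gives
\[
\bbE a_{l_0k}-l_0\,\bbE a_k\geq k\sum_{l=2}^{l_0}\bbE\|\Lambda_k-\Lambda_{lk}\|_2^2 .
\]
Dividing by $l_0k$, letting $l_0\to\infty$, and using Fatou's lemma, we find
\begin{equation}\label{2.11}
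\bbE\|\Lambda_k-\Lambda\|_2^2\leq\alpha-k^{-1}\bbE a_k.
\end{equation}
The right-hand side tends to zero by \eqref{2.9}.

$(ii)$ Let $r\geq0$ and $\eta>0$, and choose $\chi\in\mathfrak X_{r+\eta}$ equal to $1$ on $[0,r]$. By \eqref{2.8} and \eqref{2.10},
\[
\|U_k\chi(\Lambda_{n_i})\|\leq(r+2\eta)^k\exp\big(k\e_k/(2\eta^2)\big),\quad k<n_i.
\]
Since $\chi(\Lambda_{n_i})\to\chi(\Lambda)$ in norm, the same bound holds for $\|U_k\chi(\Lambda)\|$ and all $k$. As $\chi(\Lambda)$ is the identity on $\cV_r$, letting $k\to\infty$ and then $\eta\downarrow0$ yields \eqref{2.3}.

Conversely, let $f\notin\cV_r$. There is a continuous $\psi\colon[0,\infty)\to[0,1]$ that vanishes on $[0,r]$ and satisfies $\psi(\Lambda)f\neq0$. Then
\[
\|U_kf\|=\|\Lambda_k^kf\|\geq r^k\|\psi(\Lambda_k)f\|,\quad \psi(\Lambda_k)f\to\psi(\Lambda)f,
\]
and therefore $\liminf_{k\to\infty}\|U_kf\|^{1/k}\geq r$. Together with \eqref{2.3}, this proves \eqref{2.2}.

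$(iii)$ This follows from \eqref{2.2} and $U_{n+1}(\omega)=U_n(\theta\omega)T(\omega)$.

$(iv)$ By \eqref{2.2}, the growth rate of $f\neq0$ is the largest point in the support of its spectral measure with respect to $\Lambda$. This implies the density assertion. If $[a,b]\subseteq\sigma_{\ess}(M)$ and $r\in(a,b]$, then $r=\max\sigma(\Lambda|_{\cV_r})$, so a vector of maximal spectral type for $\Lambda|_{\cV_r}$ has growth rate $r$.

Finally, a positive growth rate attained by $f$ at $\omega$ is attained by $T(\omega)f\neq0$ at $\theta\omega$. For an open interval $J\subset(0,\infty)$, the event $\{\sigma(\Lambda)\cap J\neq\emptyset\}$ is thus contained in its preimage under $\theta$, up to a null set. By ergodicity it has probability $0$ or $1$. It remains to let $J$ run through the intervals with rational endpoints.
\end{proof}

\section{A Deficit Inequality for Products of Matrices}\label{s3}

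In this section $\cK$ is a finite-dimensional Hilbert space. For $X\in\cB(\cK)$, $k\in\bbN$, and $r>0$, we put
\begin{equation}\label{3.1}
F_k(X;r)=\sum_l\ln_+\big(s_l(X)/r^k\big)
=\max_{0\leq p\leq\dim(\cK)}\big(\ln\|\wedge^pX\|-pk\ln r\big),
\end{equation}
where $\|\wedge^pX\|=s_1(X)\cdots s_p(X)$ and $\|\wedge^0X\|=1$. Since $4\int_0^\infty\ln_+(x/r)\,r\,dr=x^2$ for $x\geq0$, one has
\begin{equation}\label{3.2}
k\tr\big(|X|^{2/k}\big)=4\int_0^\infty F_k(X;r)\,r\,dr.
\end{equation}
Assertion $(i)$ below is a form of Horn's inequality \cite{Ho50}. Assertions $(ii)$ and $(iii)$ describe what happens when it is close to an equality. No constant depends on $\dim(\cK)$.

\begin{lemma}\label{l3.1}
Let $A,B\in\cB(\cK)$, $k,m\in\bbN$, and $n=k+m$. Put $X=|B|^{1/k}$, $Y=|AB|^{1/n}$, and
\begin{align}
\delta(r)&=F_m(A;r)+F_k(B;r)-F_n(AB;r),\label{3.3}\\
\gd&=m\tr\big(|A|^{2/m}\big)+k\tr\big(X^2\big)-n\tr\big(Y^2\big)=4\int_0^\infty\delta(r)\,r\,dr.\label{3.4}
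\end{align}
Then the following assertions hold.\\
$(i)$ $\delta(r)\geq0$ for all $r>0$.\\
$(ii)$ $\|B\chi(Y)\|\leq(\rho+\eta)^k\exp\big(\gd/(2\eta^2)\big)$ for all $\rho,\eta>0$ and $\chi\in\mathfrak X_\rho$.\\
$(iii)$ $k\|X-Y\|_2^2\leq\gd$.
\end{lemma}

\begin{proof}
All quantities in $(i)$--$(iii)$ are continuous in $(A,B)$, so we may assume that $A$ and $B$ are invertible. For a linear map $C$ between two $p$-dimensional Hilbert spaces, let $\vol(C)$ be the product of its singular values, with $\vol(C)=1$ if $p=0$. This quantity is multiplicative. If $C$ is a compression of $Z\in\cB(\cK)$ to a pair of $p$-dimensional subspaces, then $\vol(C)\leq\|\wedge^pZ\|$.

Fix $r>0$, and let
\[
P=E_Y((r,\infty)),\quad p=\rank(P),\quad \cS=\ker(P).
\]
Let $Q$ and $R$ be the orthogonal projections onto $(B\cS)^\bot$ and $(AB\cS)^\bot$, respectively. Both have rank $p$. Since $P$ is a spectral projection of $|AB|$, the operator $AB$ maps $\ran(P)$ onto $\ran(R)$, with singular values $s_1(AB),\dots,s_p(AB)$. Moreover, $RA(I-Q)=0$, and hence $RABP=(RAQ)(QBP)$. Writing $q=\vol(QBP)$, we infer from \eqref{3.1} that
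\[
F_n(AB;r)=\ln\vol(RAQ)+\ln q-pn\ln r\leq F_m(A;r)+\ln q-pk\ln r.
\]
In other words,
\begin{equation}\label{3.5}
\delta(r)\geq F_k(B;r)-(\ln q-pk\ln r).
\end{equation}
The three assertions follow from three upper bounds on $q$.

$(i)$ It suffices to use $q\leq\|\wedge^pB\|$ and \eqref{3.1}.

$(ii)$ Let $v\in\cS$ be a unit vector. Since $QBv=0$, the compression of $B$ to the pair of subspaces $\ran(P)\oplus\bbC v$ and $\ran(Q)\oplus\bbC Bv$ is block triangular, with volume $q\|Bv\|$. Thus $q\|Bv\|\leq\|\wedge^{p+1}B\|$. By \eqref{3.1} and \eqref{3.5}, $\ln\|Bv\|-k\ln r\leq\delta(r)$, that is,
\begin{equation}\label{3.6}
\|BE_Y([0,r])\|\leq r^ke^{\delta(r)}.
\end{equation}
Since $4\int_\rho^{\rho+\eta}r\,dr\geq2\eta^2$, there is by $(i)$ and \eqref{3.4} a point $r\in[\rho,\rho+\eta]$ with $\delta(r)\leq\gd/(2\eta^2)$. For this $r$ one has $\chi(Y)=E_Y([0,r])\chi(Y)$, and $(ii)$ follows from \eqref{3.6}.

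$(iii)$ Since $PB^{-1}(I-Q)=0$, the map $PB^{-1}Q\colon\ran(Q)\to\ran(P)$ is the inverse of $QBP$, and
\[
q^{-2}={\det}_{\ran(P)}\big(PB^{-1}(B^{-1})^*P\big)={\det}_{\ran(P)}\big(P|B|^{-2}P\big).
\]
Let $g_1,\dots,g_p$ be an orthonormal basis of $\ran(P)$ that diagonalizes $P|B|^{-2}P$. Jensen's inequality yields
\begin{equation}\label{3.7}
\ln q=-\frac12\sum_{l=1}^p\ln\big(g_l,|B|^{-2}g_l\big)
\leq\sum_{l=1}^p(g_l,(\ln|B|)g_l)=k\tr(P\ln X).
\end{equation}
Now let $Xe_i=x_ie_i$ and $Yf_l=y_lf_l$ for orthonormal bases $\{e_i\}$ and $\{f_l\}$ of $\cK$. The matrix $c_{il}=|(e_i,f_l)|^2$ is doubly stochastic. By \eqref{3.5} and \eqref{3.7},
\[
\delta(r)\geq k\sum_{i,l}c_{il}\big[\ln_+(x_i/r)-\mathbf 1_{\{y_l>r\}}\ln(x_i/r)\big].
\]
We integrate against $4r\,dr$ and use $\ln t\leq t-1$. This gives
\begin{align*}
\gd&\geq k\sum_{i,l}c_{il}\big[x_i^2-y_l^2-2y_l^2\ln(x_i/y_l)\big]\\
&\geq k\sum_{i,l}c_{il}(x_i-y_l)^2=k\|X-Y\|_2^2. \qedhere
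\end{align*}
\end{proof}

\section{Approximations and the Departure from Normality}\label{s4}

Both terms in \eqref{1.7} are infinite in general. We define their difference by means of finite-dimensional approximations that preserve the normality of the leading part. Operators in a subspace of $\cH$ are extended by zero to its orthogonal complement.

\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h2.1}. There are finite-rank orthogonal projections $P_j$, $j\in\bbN$, nonrandom operators $M_j\geq0$ in $\cH_j=\ran(P_j)$, and normal operators $N_j(\omega)$ in $\cH_j$, given by Borel functions of $N(\omega)$, such that
\[
|N_j(\omega)|=M_j,\quad \|M_j\|\leq\|M\|,
\]
and such that $P_j\to I$, $M_j\to M$, $N_j(\omega)\to N(\omega)$, and $N_j(\omega)^*\to N(\omega)^*$ strongly as $j\to\infty$.
\end{lemma}

\begin{proof}
Since $N(\omega)$ is normal, $N(\omega)=W(\omega)M$ with $W(\omega)$ unitary and commuting with $M$. We take $W(\omega)$ to be the identity on $\ker(M)$. Let $\{e_i\}$ be an orthonormal basis of $\cH$, put $E_{j,l}=E_M([l/j,(l+1)/j))$, and define
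\[
\cH_j=\operatorname{span}\{E_{j,l}e_i\,|\,i\leq j,\ l\geq0\},\quad
M_j=\sum_{l\geq0}(l/j)E_{j,l}P_j.
\]
The space $\cH_j$ is finite-dimensional, contains $e_i$ for $i\leq j$, and reduces every $E_{j,l}$. Hence $P_j\to I$ and $M_j\to M$ strongly.

The compression $C_j=P_jWP_j$ is block diagonal with respect to the decomposition $\cH_j=\bigoplus_lE_{j,l}\cH_j$. Choose, as a Borel function of $C_j$, a block diagonal unitary operator $W_j$ in $\cH_j$ with $C_j=W_j|C_j|$. Then $W_j$ commutes with $M_j$, so $N_j=W_jM_j$ is normal and $|N_j|=M_j$. Since $C_j\to W$ and $C_j^*\to W^*$ strongly, both $|C_j|$ and $|C_j^*|$ tend strongly to $I$. The identities
\[
W_j-C_j=W_j(P_j-|C_j|),\quad W_j^*-C_j^*=W_j^*(P_j-|C_j^*|)
\]
show that $W_j\to W$ and $W_j^*\to W^*$ strongly.
\end{proof}

We put $K^{(j)}=P_jKP_j$ and $T^{(j)}=N_j+K^{(j)}$, and denote the corresponding operators \eqref{1.1} by $U_n^{(j)}$ and $\Lambda_n^{(j)}$. A normal operator commutes with its modulus, and therefore
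\begin{equation}\label{4.1}
|U_n^{(j)}(\omega,0)|=M_j^n,\quad |U_n(\omega,0)|=M^n.
\end{equation}
In the finite-dimensional space $\cH_j$ we introduce
\begin{align}
b_n^{(j)}(r;\omega)&=\sum_{i=0}^{n-1}F_1\big(T^{(j)}(\theta^i\omega);r\big)-F_n\big(U_n^{(j)}(\omega);r\big),\label{4.2}\\
a_n^{(j)}(\omega)&=4\int_0^\infty b_n^{(j)}(r;\omega)\,r\,dr
=\sum_{i=0}^{n-1}\big\|T^{(j)}(\theta^i\omega)\big\|_2^2-n\big\|\Lambda_n^{(j)}(\omega)\big\|_2^2,\label{4.3}
\end{align}
where \eqref{3.2} was used. Finally, we define
\begin{equation}\label{4.4}
a_n(\omega,z)=\liminf_{j\to\infty}a_n^{(j)}(\omega,z).
\end{equation}
We shall not need to know whether this is a limit.

\begin{proof}[Proof of Proposition \ref{p2.5}]
Each $a_n^{(j)}$ is measurable in $\omega$ and continuous in $z$, so $a_n$ is jointly measurable. Clearly $b_1^{(j)}=0$ and $a_1^{(j)}=0$. Apply Lemma \ref{l3.1} to $A=U_{n-k}^{(j)}(\theta^k\omega)$ and $B=U_k^{(j)}(\omega)$. Then
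\begin{align}
\delta(r)&=b_n^{(j)}(r;\omega)-b_k^{(j)}(r;\omega)-b_{n-k}^{(j)}(r;\theta^k\omega),\label{4.5}\\
\gd&=a_n^{(j)}(\omega)-a_k^{(j)}(\omega)-a_{n-k}^{(j)}(\theta^k\omega).\notag
\end{align}
By induction, $b_n^{(j)}\geq0$ and $a_n^{(j)}\geq0$. Moreover, \eqref{2.7} and \eqref{2.8} hold for the approximating cocycles.

For fixed $\omega$, $z$, and $n$, the operators $U_n^{(j)}$ are uniformly bounded and converge strongly to $U_n$, together with their adjoints. The continuous functional calculus is strongly continuous on bounded sets of self-adjoint operators. Hence
\[
\Lambda_n^{(j)}\to\Lambda_n,\quad
U_k^{(j)}\chi\big(\Lambda_n^{(j)}\big)\to U_k\chi(\Lambda_n)\quad\text{strongly}.
\]
Both $\|\cdot\|$ and $\|\cdot\|_2$ are lower semicontinuous under strong convergence, and all terms in \eqref{2.7} and \eqref{2.8} are nonnegative. Taking lower limits as $j\to\infty$ completes the proof.
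\end{proof}

\section{The Exceptional Coupling Constants}\label{s5}

\subsection{The Exceptional Set Is Polar}
The dependence of \eqref{4.3} on the dimension disappears once it is written in terms of a subharmonic function that vanishes at the origin.

\begin{proof}[Proof of Proposition \ref{p2.6}]
Fix $j$, $n$, and $\omega$, and abbreviate $N_i'=N_j(\theta^i\omega)$ and $K_i'(z)=K^{(j)}(\theta^i\omega,z)$. Expanding the squares in \eqref{4.3}, we obtain
\begin{equation}\label{5.1}
a_n^{(j)}(\omega,z)=\sum_{i=0}^{n-1}\|K_i'(z)\|_2^2-u(z),
\end{equation}
where
\[
u(z)=n\big\|\Lambda_n^{(j)}(\omega,z)\big\|_2^2-n\|M_j\|_2^2
-2\,{\rm Re}\sum_{i=0}^{n-1}\tr\big((N_i')^*K_i'(z)\big).
\]
The logarithm of the norm of an entire matrix-valued function is subharmonic. By the second formula in \eqref{3.1}, so is $z\mapsto F_n(U_n^{(j)}(\omega,z);r)$. In view of \eqref{3.2}, $u$ is continuous and subharmonic in $\bbC$. By \eqref{4.1}, $u(0)=0$.

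Let $R>0$. The function $h(z)=\sum_{i=0}^{n-1}G_R(\theta^i\omega)-u(z)$ is superharmonic, and \eqref{5.1} shows that
\[
h(z)\geq a_n^{(j)}(\omega,z)\geq0,\quad |z|<R.
\]
Let $\mu$ be a probability measure with compact support in the disk $|z|<R$ and with bounded potential in the sense of \eqref{A.2}. By Lemma \ref{lA.2},
\[
\int a_n^{(j)}(\omega,z)\,d\mu(z)\leq C(\mu,R)\,h(0)=C(\mu,R)\sum_{i=0}^{n-1}G_R(\theta^i\omega).
\]
We take expectations and apply Fatou's lemma, first as $j\to\infty$ and then, after division by $n$, as $n\to\infty$. The result is
\begin{equation}\label{5.2}
\int\alpha(z)\,d\mu(z)\leq C(\mu,R)\,\bbE G_R<\infty.
\end{equation}
Thus $\mu(\cE)=0$. By Frostman's theorem \cite[Sect.\ 3.3]{Ra95}, the equilibrium measure of a compact set of positive capacity satisfies \eqref{A.2}. Hence $\cE$ contains no such set.
\end{proof}

\subsection{Noise Without Exceptional Couplings}
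We need an elementary estimate for polynomials.

\begin{lemma}\label{l5.1}
Let $w_0,\dots,w_{n-1}$ be independent copies of a square integrable real random variable $w$ with density bounded by $D$. If a complex polynomial $\Pi$ has degree at most $\nu$ in each of its $n$ variables, then
\[
\bbE\ln|\Pi(w_0,\dots,w_{n-1})|\geq\ln|\Pi(0)|-C_0\nu n,\quad
C_0=\ln2+\bbE\ln_+|w|+2D.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\bbC\backslash\{0\}$. Distinguishing the cases $|w|\leq|\zeta|/2$ and $|w|>|\zeta|/2$, one finds
\[
\ln_-|1-w/\zeta|\leq\ln2+\ln_+|w|+\ln_-|\zeta-w|.
\]
Since $\bbE\ln_-|\zeta-w|\leq2D$, this gives $\bbE\ln|1-w/\zeta|\geq-C_0$. For $n=1$ and $\Pi(0)\neq0$, the assertion follows by factoring $\Pi/\Pi(0)$; for $\Pi(0)=0$ it is trivial. The general case follows by integrating over one variable at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.3}]
$(i)$ By construction, $a_n(\omega,z)$ is a fixed Borel function of the pairs $(N(\theta^i\omega),zK(\theta^i\omega))$, $0\leq i<n$. Hence $\alpha(z)$ depends only on $|z|$. A polar set contains no circle, and $\alpha(0)=0$ by \eqref{4.1}. Thus $\cE=\emptyset$.

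$(ii)$ Fix $z$. Since $F_n(M_j^n;r)=nF_1(M_j;r)$, we may rewrite \eqref{4.2} as
\begin{align}\label{5.3}
\begin{split}
b_n^{(j)}(r)&=\sum_{i=0}^{n-1}\big[F_1\big(T^{(j)}\circ\theta^i;r\big)-F_1(M_j;r)\big]\\
&\quad+\big[F_n(M_j^n;r)-F_n\big(U_n^{(j)};r\big)\big].
\end{split}
\end{align}
As $\rank(K^{(j)})\leq\nu$, one has $s_{l+\nu}(T^{(j)})\leq s_l(M_j)$ for all $l$. Hence the $i$th term of the sum is at most $\nu\ln_+\big((\|M\|+|z|\|K\circ\theta^i\|)/r\big)$.

The last bracket in \eqref{5.3} is nonpositive for $r\geq\|M\|$. For $r<\|M\|$, choose $p$ attaining the maximum in \eqref{3.1} for $F_n(M_j^n;r)$, and condition on all $N\circ\theta^i$ and $L\circ\theta^i$. Then $\wedge^pU_n^{(j)}$ is a polynomial in the variables $w_i=w\circ\theta^i$. It has degree at most $\nu$ in each of them, because $\rank(L)\leq\nu$. By \eqref{4.1}, its value at the origin has norm $\|\wedge^pM_j^n\|$. Apply Lemma \ref{l5.1} to a matrix element between unit vectors that attains this norm at the origin. It follows that the last bracket in \eqref{5.3} has expectation at most $C_0\nu n$.

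Integration against $4r\,dr$ now gives
\[
\bbE a_n^{(j)}\leq n\nu\big[\bbE(\|M\|+|z|\|K\|)^2+2C_0\|M\|^2\big].
\]
By Fatou's lemma, $\alpha(z)<\infty$.
\end{proof}

\section{The Lyapunov Spectral Shift Function}\label{s6}

Throughout this section $z$ is fixed as in Theorem \ref{t2.4}. We recall from \cite[Ch.\ 8]{Ya92} that for bounded self-adjoint $X,Y$ with $X-Y\in\cB_1(\cH)$, the function $\xi(\,\cdot\,;X,Y)$ has compact support and $L^1$-norm at most $\|X-Y\|_1$. For $h\in C^\infty(\bbR)$,
\begin{align}\label{6.1}
\begin{split}
\tr(h(X)-h(Y))&=\int_\bbR h'(t)\xi(t;X,Y)\,dt\\
&=\int_0^1\tr\big(h'(Y+t(X-Y))(X-Y)\big)\,dt.
\end{split}
\end{align}
If $\varphi$ is smooth on $[0,\infty)$ and constant near $0$, then $h(t)=\varphi(t^{1/(2n)})$ extends smoothly to $\bbR$. By \eqref{2.4} and \eqref{6.1},
\begin{equation}\label{6.2}
\tr(\varphi(\Lambda_n)-\varphi(M))=\int_0^\infty\varphi'(s)\xi_n(s)\,ds.
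\end{equation}
Define $\xi_n^{(j)}$ and $\Gamma_n^{(j)}$ in the same way for the approximating cocycles. In finite dimensions the spectral shift function is a difference of eigenvalue counting functions, so that
\begin{equation}\label{6.3}
n\Gamma_n^{(j)}(r)=F_n\big(U_n^{(j)};r\big)-F_n(M_j^n;r).
\end{equation}

To pass to the limit we use the following fact, due essentially to Gr\"umm \cite{Gr73}, in the form given in \cite[Lemma 3.4]{GLMST11}: if $A_j\to A$ and $B_j\to B$ strongly and $S_j\to S$ in $\cB_1(\cH)$, then $A_jS_jB_j^*\to ASB^*$ in $\cB_1(\cH)$.

\begin{lemma}\label{l6.1}
Suppose that $K(\theta^i\omega,z)\in\cB_1(\cH)$ for $0\leq i<n$. Then $\Gamma_n^{(j)}\to\Gamma_n$ as $j\to\infty$, in the sense of distributions on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\psi\in C_0^\infty((0,\infty))$ and $\varphi(s)=\int_0^\infty\psi(r)\ln_+(s/r)\,dr$. Then $\varphi$ is smooth and vanishes near $0$. By \eqref{6.2} and Fubini's theorem,
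\[
\int_0^\infty\psi(r)\Gamma_n(r)\,dr=\tr\big(h(U_n^*U_n)-h(M^{2n})\big),\quad h(t)=\varphi\big(t^{1/(2n)}\big),
\]
and the same holds for the approximations. By \eqref{4.1}, the operator $(U_n^{(j)})^*U_n^{(j)}-M_j^{2n}$ is a finite sum of products, each of which contains a factor $K^{(j)}$ or its adjoint. By Lemma \ref{l4.1} and the fact just quoted, it converges to $U_n^*U_n-M^{2n}$ in $\cB_1(\cH)$. Moreover, $M_j^{2n}\to M^{2n}$ strongly, with uniformly bounded norms. The assertion follows from the last expression in \eqref{6.1} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.4}]
$(i)$ Put
\begin{equation}\label{6.4}
b_n(r;\omega)=\sum_{i=0}^{n-1}\Gamma_1(r;\theta^i\omega)-n\Gamma_n(r;\omega),\quad r>0.
\end{equation}
This function is continuous in $r$. By \eqref{4.2}, \eqref{6.3}, and Lemma \ref{l6.1}, it is the distributional limit of $b_n^{(j)}$. Hence it is jointly measurable, and the nonnegativity of \eqref{4.5} carries over: for a.e.\ $\omega$ and all $r>0$,
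\[
b_n(r;\omega)\geq b_k(r;\omega)+b_{n-k}(r;\theta^k\omega),\quad b_n(r;\omega)\geq0,\quad b_1(r;\omega)=0.
\]
Testing against $4r\psi(r)$ with $\psi\in C_0^\infty((0,\infty))$, $0\leq\psi\leq1$, and using \eqref{4.3} and \eqref{4.4}, we also obtain
\[
4\int_0^\infty b_n(r;\omega)\,r\,dr\leq a_n(\omega).
\]
Let $\beta(r)=\sup_nn^{-1}\bbE b_n(r)=\lim_{n\to\infty}n^{-1}\bbE b_n(r)$. By Fatou's lemma,
\[
4\int_0^\infty\beta(r)\,r\,dr\leq\alpha(z)<\infty.
\]
Kingman's theorem, applied for each $r$ with $\beta(r)<\infty$, and Fubini's theorem show that almost surely $b_n(r)/n\to\beta(r)$ for a.e.\ $r$. Kingman's theorem also applies to the integrals $\int_0^\infty b_n(r)\,r\,dr$. Since $n^{-1}\bbE b_n\leq\beta$, dominated convergence identifies the limit, and almost surely
\[
\frac1n\int_0^\infty b_n(r)\,r\,dr\to\int_0^\infty\beta(r)\,r\,dr.
\]
By Scheff\'e's lemma, $b_n/n\to\beta$ in $L^1((0,\infty);r\,dr)$.

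Next, \eqref{2.4} yields the integrable bound
\[
|\Gamma_1(r)|\leq\frac{\|T^*T-M^2\|_1}{2r^2}\leq\frac{2\|M\|\|K\|_1+\|K\|_2^2}{2r^2}.
\]
Birkhoff's theorem for functions with values in a separable Banach space \cite[Ch.\ 4]{Kr85} shows that $n^{-1}\sum_{i<n}\Gamma_1(\,\cdot\,;\theta^i\omega)\to\bbE\Gamma_1$ in $L^1_{\rm loc}((0,\infty))$ almost surely. By \eqref{6.4},
\begin{equation}\label{6.5}
\Gamma_n\to\Gamma=\bbE\Gamma_1-\beta\quad\text{in }L^1_{\rm loc}((0,\infty)).
\end{equation}
Thus $\xi_n=-r\Gamma_n'\to\xi_L$ as distributions, and \eqref{2.5} follows from \eqref{6.2}.

$(ii)$ We evaluate $\xi_n$ in a gap by the cutoff argument of \cite[Lemma 7.5]{GLMST11}. Let $J\subset(0,\infty)$ be a compact interval disjoint from $\sigma_{\ess}(M)$. The operators $M$, $\Lambda_n$, and $\Lambda$ have only finitely many eigenvalues in $J$. Let $r\in J$ lie outside $\sigma(\Lambda_n)\cup\sigma(M)$, and apply \eqref{6.2} to smooth functions $\varphi$ that pass from $0$ to $1$ in a small neighborhood of $r$. Then $\varphi(\Lambda_n)$ and $\varphi(M)$ are spectral projections. The trace of a trace class difference of projections equals their index \cite[Theorem 4.1]{ASS94}. Hence
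\begin{equation}\label{6.6}
\xi_n(r)=\ind\big(E_{\Lambda_n}((r,\infty)),E_M((r,\infty))\big)\quad\text{for a.e.\ }r\in J.
\end{equation}
If $r\notin\sigma(\Lambda)\cup\sigma(M)$, then $E_{\Lambda_n}((r,\infty))\to E_\Lambda((r,\infty))$ in norm by \eqref{2.1}, and all these projections differ from $E_M((r,\infty))$ by compact operators. Thus \eqref{6.6} equals the right-hand side of \eqref{2.6} for large $n$. By norm convergence, the number of eigenvalues of $\Lambda_n$ in $J$, counted with multiplicity, stays bounded. The functions \eqref{6.6} are therefore uniformly bounded on $J$, and dominated convergence proves \eqref{2.6}. The jumps of \eqref{2.6} and the spectrum of $M$ determine the multiplicities of the eigenvalues of $\Lambda$.
\end{proof}

\section{An Application and a Counterexample}\label{s7}

\subsection{The Heat Equation with a Time-Dependent Potential}
Let $d\in\bbN$, and let $V\colon\Omega\times[0,\infty)\times\bbR^d\to\bbR$ be measurable, with
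\begin{equation}\label{7.1}
V(\theta\omega,t,x)=V(\omega,t+1,x),\quad
\|V(\omega,t,\cdot)\|_{L^\infty(\bbR^d)}+\|V(\omega,t,\cdot)\|_{L^2(\bbR^d)}\leq v
\end{equation}
for all $\omega,t$ and some $v<\infty$. This includes potentials that are periodic or quasi-periodic in time. We consider mild solutions of
\begin{equation}\label{7.2}
\partial_tu=\Delta u+gV(\omega,t,x)u,\quad u(0)=f\in L^2(\bbR^d).
\end{equation}
The index of compactness is $0$, so the quasi-compact theory does not distinguish between different rates of decay.

\begin{corollary}\label{c7.1}
Assume \eqref{7.1}. For all $g\in\bbR$ outside a polar set, the following holds for a.e.\ $\omega$. Every solution of \eqref{7.2} has a Lyapunov exponent
\[
\lambda(f,\omega)=\lim_{t\to\infty}t^{-1}\ln\|u(t)\|_{L^2(\bbR^d)}\in[-\infty,\infty).
\]
For each $\lambda\in\bbR$, the subspace $\{f\,|\,\lambda(f,\omega)\leq\lambda\}$ is closed. Every real $\lambda\leq0$ is the exponent of some solution. The positive exponents form a nonrandom set that can accumulate only at $0$.
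\end{corollary}

\begin{proof}
Let $\cH=L^2(\bbR^d)$ and $N=M=e^\Delta$, so that $\sigma_{\ess}(M)=[0,1]$. The time-one propagator at coupling $z$ is $e^\Delta+K(\omega,z)$, where
\[
K(\omega,z)=\sum_{l=1}^\infty z^l\int_{0<t_1<\dots<t_l<1}
e^{(1-t_l)\Delta}V(t_l)\cdots e^{(t_2-t_1)\Delta}V(t_1)e^{t_1\Delta}\,dt_1\cdots dt_l .
\]
One of the $l+1$ time intervals in the $l$th term has length $s\geq1/(l+1)$, and the corresponding heat operator is adjacent to a factor $V$. Since
\[
\|V(t)e^{s\Delta}\|_2=\|e^{s\Delta}V(t)\|_2=(8\pi s)^{-d/4}\|V(t)\|_{L^2(\bbR^d)},
\]
the $l$th term has Hilbert--Schmidt norm at most $|z|^lv^l(l+1)^{d/4}/l!$. Thus Hypothesis \ref{h2.1} holds, and Theorem \ref{t2.2} gives the assertions along integer times. The estimate $\|u(t')\|\leq e^{|g|v(t'-t)}\|u(t)\|$ for $t'\geq t$ extends them to continuous time.
\end{proof}

\subsection{An Exceptional Coupling Constant}
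We conclude by showing that Theorem \ref{t2.2} is false without the exceptional set.

\begin{example}\label{e7.2}
Let $\cH=\ell^2(\bbZ)$ with standard basis $\{e_x\}$, and define $N=M$ by $Me_x=2e_x$ for $x>0$ and $Me_x=e_x$ for $x\leq0$. Let $\omega=(m_0,m_1,\dots)$ be a sequence of independent elements of $\bbZ\backslash\{0\}$ with
\[
\bbP(m_i=m)=p_m=3/(\pi m)^2,
\]
and let $\theta$ be the shift. Let $\Sigma_m$ be the unitary operator that exchanges $e_0$ and $e_m$ and fixes the other basis vectors. Put
\[
K(\omega,z)=zM(\Sigma_{m_0}-I).
\]
Then Hypothesis \ref{h2.1} holds, $\rank(K(\omega,1))=1$, and $T(\omega,1)=M\Sigma_{m_0}$ has an inverse of norm $1$. Nevertheless, for $z=1$, almost surely,
\begin{equation}\label{7.3}
\liminf_{n\to\infty}\|U_ne_0\|^{1/n}=1,\quad\limsup_{n\to\infty}\|U_ne_0\|^{1/n}=2,
\end{equation}
and $\Lambda_n$ has no weak limit.
\end{example}

\begin{proof}
Let $X_0=0$, and let $X_{i+1}$ be the image of $X_i$ under the transposition of $0$ and $m_i$. With $S_n=\#\{1\leq i\leq n\,|\,X_i>0\}$ one has $U_ne_0=2^{S_n}e_{X_n}$. Since $|U_n|$ is diagonal, $\Lambda_ne_0=2^{S_n/n}e_0$. It thus suffices to prove that the upper and lower limits of $S_n/n$ are $1$ and $0$.

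From $0$ the chain jumps to $m$ with probability $p_m$. It stays there for a geometric time with parameter $p_m$, and then returns to $0$. The signs $\epsilon_i$ and durations $\tau_i$ of these cycles form a sequence of independent, identically distributed pairs. By symmetry, $\epsilon_i$ is uniform on $\{\pm1\}$ and independent of $\tau_i$. For $t\in\bbN$,
\[
\bbP(\tau_1>t+1)=\sum_{m\neq0}p_m(1-p_m)^t,
\]
which lies between two positive multiples of $t^{-1/2}$. Truncation at $Cl^2$ and Markov's inequality then give a constant $C\geq1$ such that
\[
\bbP(\tau_1+\dots+\tau_{2l}\leq Cl^2)\geq1/2,\quad l\in\bbN.
\]
Fix $\gamma>1$. For $l<i\leq2l$, consider the event that
\[
\epsilon_i=1,\quad\tau_i>\gamma Cl^2,\quad\sum_{i'\leq2l,\ i'\neq i}\tau_{i'}\leq Cl^2.
\]
These $l$ events are disjoint, and each has probability at least $c_\gamma/l$, with $c_\gamma>0$ independent of $l$. With probability at least $c_\gamma$, their union therefore occurs for infinitely many $l$. Evaluating $S_n/n$ at the end of the $i$th cycle, we obtain $\limsup_{n\to\infty}S_n/n\geq\gamma/(\gamma+1)$ with positive probability.

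This upper limit is a tail variable of the sequence of cycles, so it is almost surely constant. As $\gamma$ is arbitrary, it equals $1$. The same argument with $\epsilon_i=-1$ shows that the lower limit is $0$.
\end{proof}

By Theorem \ref{t2.2}, the same family is regular for all $z$ outside a polar set. By Theorem \ref{t2.3}\,$(ii)$, it is regular for every $z$ once the perturbations are multiplied by independent amplitudes that are uniformly distributed in an arbitrarily short interval around $1$.

\appendix
\section{Some Facts from Ergodic Theory and Potential Theory}\label{sA}

We state the subadditive theorems in the superadditive form in which they are used. Assertion $(i)$ is Kingman's theorem \cite{Ki68}. Assertion $(ii)$ is \cite[Theorem 1.1]{GK20}, which refines \cite[Proposition 4.2]{KM99}.

\begin{theorem}\label{tA.1}
Let $\theta$ be an ergodic measure preserving map of $(\Omega,\bbP)$. Suppose that $c_n\in L^1(\Omega)$, $n\in\bbN$, satisfy $c_{k+m}\geq c_k+c_m\circ\theta^k$ almost surely for all $k,m\in\bbN$, and that $c=\sup_nn^{-1}\bbE c_n<\infty$. Then the following assertions hold for a.e.\ $\omega$.\\
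$(i)$ $c_n(\omega)/n\to c$.\\
$(ii)$ There are integers $n_i\to\infty$ and positive numbers $\delta_k\to0$, both depending on $\omega$, such that
\begin{equation}\label{A.1}
\big|c_{n_i}(\omega)-c_{n_i-k}(\theta^k\omega)-ck\big|\leq k\delta_k,\quad 1\leq k<n_i.
\end{equation}
\end{theorem}

With $c_n=a_n$, this gives \eqref{2.10} for $\e_k=\delta_k+|\alpha-a_k(\omega)/k|$.

The second fact is a standard weak Harnack inequality. We include the short proof.

\begin{lemma}\label{lA.2}
Let $\mu$ be a probability measure with compact support in the disk $D_R=\{z\in\bbC\,|\,|z|<R\}$, and assume that
\begin{equation}\label{A.2}
\sup_{\zeta\in\bbC}\int\ln_-|z-\zeta|\,d\mu(z)<\infty.
\end{equation}
Then there is a constant $C(\mu,R)$ such that $\int h\,d\mu\leq C(\mu,R)\,h(0)$ for every nonnegative superharmonic function $h$ in $D_R$.
\end{lemma}

\begin{proof}
By the Riesz decomposition \cite[Ch.\ 4]{AG01},
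\[
h=h_0+\int_{D_R}G(\,\cdot\,,\zeta)\,d\kappa(\zeta),
\]
where $h_0\geq0$ is harmonic, $\kappa$ is a nonnegative measure, and $G$ is the Green function of $D_R$. Harnack's inequality takes care of $h_0$. It remains to show that $\int G(z,\zeta)\,d\mu(z)\leq CG(0,\zeta)$ uniformly in $\zeta\in D_R$.

Choose $R'<R$ such that $D_{R'}$ contains the support of $\mu$. If $|\zeta|\geq R'$, then $G(\,\cdot\,,\zeta)$ is positive and harmonic in $D_{R'}$, and Harnack's inequality applies again. If $|\zeta|<R'$, the integral is bounded by \eqref{A.2}, since $G(z,\zeta)\leq\ln(2R/|z-\zeta|)$, whereas $G(0,\zeta)\geq\ln(R/R')>0$.
\end{proof}

\end{document}
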